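# Positive solutions of −Δₚu = ω(x) f(u,|∇u|) without the Bernstein–Nagumo condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bueno, Ercole, Ferreira and Zumpano proved that this Dirichlet problem has a positive solution if $f$ satisfies two inequalities on a rectangle and grows at most like $|\nabla u|^p$. For constant weights we remove the growth condition entirely, in every smooth bounded domain and for every $p>1$. We also find the optimal values of all three constants in the theorem. For variable weights we replace the growth condition by a weaker condition that allows arbitrarily fast growth. An example shows that, for general weights, the growth condition cannot simply be deleted if one wants $C^1$ solutions.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a smooth bounded domain and let $1<p<\infty$. Let $\omega\in C(\overline\Omega)$ with $0\le\omega\not\equiv0$, and let $f:[0,\infty)^2\to[0,\infty)$ be continuous. We study
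$$-\Delta_pu=\omega(x)f(u,|\nabla u|)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{P}$$
A weak solution is called *regular* if it lies in $C^{1,\tau}(\overline\Omega)$ for some $\tau>0$. We write $\|\cdot\|$ for the sup norm and $d(x)=\operatorname{dist}(x,\partial\Omega)$. We denote by $Sh\in W^{1,p}_0(\Omega)$ the solution of $-\Delta_p(Sh)=h$.

For $0<\delta<M$ and positive constants $(k_1,k_2,\gamma)$, consider the hypotheses

- **(H1)** $f\le k_1M^{p-1}$ on $[0,M]\times[0,\gamma M]$;
- **(H2)** $f\ge k_2\delta^{p-1}$ on $[\delta,M]\times[0,\gamma M]$;
- **(H3)** $f(t,s)\le C(1+s^p)$ on $[0,M]\times[0,\infty)$.

### Known results

For a smooth bounded domain $\Omega'\supseteq\Omega$, let $\phi\in W_0^{1,p}(\Omega')$ solve $-\Delta_p\phi=\|\omega\|$, and put
$$k_1(\Omega')=\|\phi\|^{1-p},\qquad \gamma(\Omega')=\|\nabla\phi\|/\|\phi\|.$$
For a ball $B=B_\rho(x_0)\subset\Omega$, let $\omega_B(x)=\min\{\omega(y):|y-x_0|=|x-x_0|\}$. We only consider balls with $\omega_B\not\equiv0$. For $0<a\le\rho$, let $z_a\in W_0^{1,p}(B)$ be the radial solution of $-\Delta_pz_a=\omega_B\chi_{B_a(x_0)}$, and put
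$$k_2(B)=\Big(\max_a z_a|_{\partial B_a(x_0)}\Big)^{1-p},\qquad \tilde\gamma(B)=\|\nabla z_\rho\|/\|z_\rho\|.$$

The main theorem of Bueno, Ercole, Ferreira and Zumpano [6] is the following. *Suppose that $\tilde\gamma(B)\ge\gamma(\Omega')$ and that $f\in C^1$ satisfies (H1)–(H3) with the constants $(k_1(\Omega'),k_2(B),\tilde\gamma(B))$. Then (P) has a positive regular solution with $\delta\le\|u\|\le M$.* They dispense with (H3) only for radial problems in a ball.

Bueno and Ercole [4] replaced $\phi$ by $S\omega$ and (H2) by a condition at $u=0$. They kept (H3), and expressed the belief that it could be removed by extension and truncation. In [5] they allowed powers of $|\nabla u|$ larger than $p$, for a restricted range of parameters. That approach rests on the general estimate $\|\nabla Sh\|\le\mathcal K\|h\|^{1/(p-1)}$. The constant $\mathcal K$ can exceed $\|\nabla S1\|$ by an arbitrarily large factor (see the end of Section 6), so this estimate does not confine the gradient to the rectangle in (H1).

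Tersenov [16] treats radial solutions for a class of nonlinearities violating (H3). Gradient bounds for fast-growing first-order terms are also known under coercivity or structure conditions [2, 7, 8, 11, 14]. Andrews and Xiong [1] bound the gradient for autonomous isotropic equations, given a suitable one-dimensional barrier.

### New results

Put
$$\psi=S\omega,\qquad \beta=\sup_K\,\min_K S(\omega\chi_K),\qquad k_1^*=\|\psi\|^{1-p},\qquad k_2^*=\beta^{1-p},$$
where $K$ runs over the nonempty compact subsets of $\Omega$. Then $0<\beta\le\|\psi\|$. By comparison, $k_1^*\ge k_1(\Omega')$ and $k_2^*\le k_2(B)$ for all $\Omega'$ and $B$.

**Theorem 1.** *Let $\omega\equiv1$ and $\gamma^*=\|\nabla\psi\|/\|\psi\|$. If $f$ satisfies (H1) and (H2) with $(k_1^*,k_2^*,\gamma^*)$, then (P) has a positive regular solution with*
$$\delta\le\|u\|\le M,\qquad \|\nabla u\|\le\Big(1+\frac N{p-1}\Big)\gamma^*M.$$

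No growth, monotonicity or smoothness of $f$ is assumed, and no convexity of $\Omega$. For example, let $f=\lambda t^{q-1}\Phi(s)$ with $1<q<p$ and any continuous $\Phi>0$. There is a positive solution whenever $0<\lambda\max_{[0,\gamma^*M]}\Phi\le k_1^*M^{p-q}$ for some $M$.

For a general weight we set $\gamma^*=\max\{\|\nabla\psi\|,\|\nabla v_*\|\}/\|\psi\|$. Here $v_*$ is the function constructed in Lemma 9, which does not depend on $f$. For $\omega\equiv1$ the two definitions of $\gamma^*$ agree.

We replace (H3) by the following condition.

- **(G)** There are $C,\kappa\ge0$ and a function $h\ge0$ on $(0,M]\times[0,\infty)$ such that $|f(t,s)-s^{p-1}h(t,s)|\le C(1+s^p)$ and
$$h(t,s)\le h(t',s')\quad\text{whenever } t\ge t'\text{ and } t^\kappa s\le t'^{\,\kappa}s'.$$

Condition (H3) is the case $h=0$. Condition (G) is preserved under sums. It holds, with $\kappa=a$, for $t^a\Phi(s)$ whenever $a\ge0$ and $\Phi(s)/s^p$ is nondecreasing for large $s$. So it admits $t^as^m$, $t^ae^s$, $t^a\exp(e^s)$, and so on.

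We call $\omega$ *square-Dini* if it has a continuous nondecreasing modulus of continuity $\sigma$ with $\int_0^1\sigma(r)^2\,dr/r<\infty$. Every Hölder weight is square-Dini.

**Theorem 2.** *Let $f$ satisfy (H1) and (H2), either with $(k_1^*,k_2^*,\gamma^*)$, or with $(k_1(\Omega'),k_2(B),\gamma(\Omega'))$ for some $\Omega'\supseteq\Omega$ and some ball $B\subset\Omega$. In (b) and (c), take $\Omega'=\Omega$. Then (P) has a positive solution with $\delta\le\|u\|\le M$ in each of the following cases.*

*(a) (H3) holds. The solution is regular.*

*(b) (G) holds, and $\omega$ is square-Dini and positive on $\overline\Omega$. The solution is regular.*

*(c) (G) holds, and $\omega$ is square-Dini with a finite zero set $Z$. The solution is a weak solution in $W_0^{1,p}(\Omega)\cap C^1(\Omega\setminus Z)$, with $\omega f(u,|\nabla u|)\in L^1_{\rm loc}(\Omega)$.*

Part (a) contains the theorem of [6], with a smaller rectangle and no compatibility condition on the ball.

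**Theorem 3 (sharpness).**

*(i) For every $\Omega$, $p$ and $\omega$, the existence conclusion fails, even under (H3), if $k_1^*$ is replaced by a larger number or $k_2^*$ by a smaller one.*

*(ii) For every $\Omega$ and $p$, if $\gamma^*$ is replaced by a smaller number in the hypotheses of Theorem 1, then (P) may have no regular solution.*

*(iii) Let $p=2$, let $N$ be large, and let $\Omega'=\Omega$ be the unit ball. There are a Lipschitz weight vanishing only at $0$, and an $f\in C^1$ satisfying (G) and all hypotheses of [6] except (H3), such that (P) has no regular solution.*

Thus the growth condition is superfluous for constant weights but not for all weights, and the singularities allowed in Theorem 2(c) do occur. I do not know whether (G) can be dropped for smooth, positive, nonconstant weights.

The proofs rest on three gradient estimates: Propositions 6 and 8, and Lemma 10.

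## 2. Preliminaries

We use the weak comparison principle and the following facts.

**(F1)** For bounded $h$, we have $Sh\in C^{1,\tau}(\overline\Omega)$, with norm bounded in terms of $\|h\|$. The corresponding interior estimates also hold [12, 17]. If $0\le h\not\equiv0$, then $Sh\ge cd$ for some $c>0$ [18].

**(F2)** Suppose (H3) holds. Let $0\le\underline u\le\overline u\le M$ be a Lipschitz subsolution and a Lipschitz supersolution of (P), with $\underline u=0$ on $\partial\Omega$. Then there is a regular solution between them. (Existence is [3, Theorem 2.1] and regularity is [12].)

**(F3)** Let $w_1,w_2\in C^1(U)$ satisfy $-\Delta_pw_i=F_i\in C(U)$. If the maximum points of $w_1-w_2$ form a nonempty compact set $E\subset U$, then $F_1\ge F_2$ somewhere on $E$.

Indeed, otherwise $F_1<F_2$ in a neighbourhood $V\Subset U$ of $E$, and comparison in $V$ gives a maximum point on $\partial V$.

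In particular, let $w\in C^1$ satisfy $-\Delta_pw=F$ with $F$ continuous, and let $\varphi\in C^2$ with $\nabla\varphi(x)\neq0$. If $w-\varphi$ has a local maximum at $x$, then $-\Delta_p\varphi(x)\le F(x)$. To see this, apply (F3) to $w$ and $\varphi+|\cdot-x|^4$. The reverse inequality holds at a local minimum. So $w$ is a viscosity solution wherever $\nabla w\ne0$.

**(F4)** Let $u\in C^1$ satisfy $-\Delta_pu=F$, let $0<g\in C^1$, and let $\Psi'=1/g$. Then $w=\Psi(u)$ satisfies, weakly,
$$-\Delta_pw=g(u)^{1-p}F+(p-1)g'(u)|\nabla w|^p.$$
This follows by multiplying test functions by $g(u)^{1-p}$.

**(F5)** If $-\Delta_pw$ equals a constant $c>0$ in a ball of radius $\rho$, then $\|\nabla w\|^{p-1}\ge c\rho/N$. This follows by integrating over the ball.

We write $D^2\Phi[V]$ for $\langle D^2\Phi\,V,V\rangle$.

**Lemma 4.** *Let $w\in C^1(U)$ and $-\Delta_pw=F\in C(U)$. Suppose that $w(x')-w(y')-\Phi(x',y')$ has a local maximum at $(x,y)\in U\times U$, where $\Phi$ is $C^2$ near $(x,y)$. Suppose that $\xi=\nabla w(x)$ and $\zeta=\nabla w(y)$ are nonzero. Let $(a_i)$ and $(b_i)$ be orthonormal bases with $a_1\parallel\xi$ and $b_1\parallel\zeta$. Let $\theta>0$ and $V_i=(a_i,\sqrt\theta\,b_i)$. Then*
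$$\theta|\zeta|^{2-p}F(y)-|\xi|^{2-p}F(x)\le(p-1)D^2\Phi[V_1]+\sum_{i\ge2}D^2\Phi[V_i].$$

*Proof.* Let $\varepsilon>0$. The theorem on sums [9, Theorem 3.2] gives $(\xi,X)\in\overline J^{2,+}w(x)$ and $(\zeta,Y)\in\overline J^{2,-}w(y)$ with
$$\operatorname{diag}(X,-Y)\le D^2\Phi+\varepsilon(D^2\Phi)^2.$$
Put $c_1=p-1$ and $c_i=1$ for $i\ge2$. By (F3) and continuity,
$$-\sum c_i\langle Xa_i,a_i\rangle\le|\xi|^{2-p}F(x),\qquad -\sum c_i\langle Yb_i,b_i\rangle\ge|\zeta|^{2-p}F(y).$$
Evaluate the matrix inequality on $V_i$, multiply by $c_i$, sum, and let $\varepsilon\to0$. ∎

## 3. Gradient estimates for constant weight

In this section $\omega\equiv1$. The next lemma is a Dirichlet version of the two-point estimate of Andrews and Xiong [1]. What is new is the construction of barriers for it in Propositions 6 and 8.

**Lemma 5.** *Let $u$ be a regular solution of (P) with $0\le u\le M$. Let $0<g\in C^1[0,M]$ be such that*
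$$H(t):=(p-1)g'(t)+g(t)^{1-p}f(t,g(t))$$
*is strictly decreasing, and put $\Psi(t)=\int_0^t1/g$. If $\Psi(u)\le d$ in $\Omega$, then $|\nabla u|\le g(u)$.*

*Proof.* Put $w=\Psi(u)$. It suffices to show that $w(x)-w(y)-|x-y|\le0$ on $\overline\Omega\times\overline\Omega$. Suppose this function has a positive maximum at $(x,y)$. Then $u(x)>u(y)\ge0$, so $x\in\Omega$ and $x\ne y$. Also $y\in\Omega$, since otherwise $w(x)>|x-y|\ge d(x)$.

Hence $\nabla w(x)=\nabla w(y)=(x-y)/|x-y|$. By (F4), $-\Delta_pw$ equals $H(u)$ wherever $|\nabla w|=1$. Apply Lemma 4 with $\Phi=|x-y|$, $\theta=1$ and $a_i=b_i$. The right side vanishes, because $\Phi$ is invariant under simultaneous translations. So $H(u(y))\le H(u(x))$, a contradiction. ∎

The following estimate depends on the values of $f$ at only one slope.

**Proposition 6.** *Let $L>0$, and let $u$ be a regular solution of (P) with $0\le u\le\min\{M,Ld\}$. Then*
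$$|\nabla u|\le L+\frac{H_0}{p-1}\,u,\qquad H_0=L^{1-p}\max_{0\le t\le M}f(t,L).$$

*Proof.* Let $\varepsilon>0$ and $H(t)=H_0+\varepsilon(2M-t)$. By Peano's theorem, the problem
$$(p-1)g'=H(t)-g^{1-p}f(t,g),\qquad g(0)=L,$$
has a positive solution, which we continue maximally to the right in $[0,M]$.

Since $H>H_0$, we have $g'>0$ wherever $g=L$. Hence $g\ge L$. Since $f\ge0$, we have $g(t)\le L+(H_0+2\varepsilon M)t/(p-1)$. Thus $g$ stays in a compact subset of $(0,\infty)$ and exists on all of $[0,M]$.

Moreover $\Psi(u)\le u/L\le d$. Apply Lemma 5 and let $\varepsilon\to0$. ∎

**Corollary 7.** *Let $0\le\underline u\le\overline u\le\min\{M,Ld\}$ be a Lipschitz subsolution and a Lipschitz supersolution of (P). Then, with no growth condition on $f$, there is a regular solution between them. It satisfies the bound of Proposition 6.*

*Proof.* Take $R$ larger than $\|\nabla\underline u\|$, $\|\nabla\overline u\|$ and $L+H_0M/(p-1)$. Apply (F2) to $f(t,\min\{s,R\})$. By Proposition 6, the resulting solution has $|\nabla u|<R$, so it solves (P). ∎

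The next estimate allows the constants $k_2^*$ and $\gamma^*$ to be used simultaneously. Its proof compares a function of the solution with the torsion function, a device going back to Payne and Sperb (see [15]).

**Proposition 8.** *Let $b:[0,\infty)\to[0,1]$ be continuous and nondecreasing. Let $v\ge0$ be a regular solution of $-\Delta_pv=b(v)$ with $v=0$ on $\partial\Omega$. Then $\|\nabla v\|\le\|\nabla\psi\|$, where $\psi=S1$.*

*Proof.* Assume $m=\|v\|>0$. Put $L=\|\nabla\psi\|$ and fix $L'>L$. Choose a continuous, strictly decreasing function $H$ on $[0,m]$ with $L'^{\,1-p}<H<L^{1-p}$. Solve
$$(p-1)g'=H(t)-b(t)g^{1-p},\qquad g(m)=L',$$
backwards, on a maximal interval $I\subset[0,m]$ on which $g>0$.

*Step 1: $g'\ge0$.* The function $q=(b/H)^{1/(p-1)}$ is nondecreasing, $g'$ has the sign of $g-q$, and $g(m)>q(m)$. Suppose $g(t_1)<q(t_1)$, and let $t_2$ be the first point after $t_1$ where $g=q$. Then $g(t_2)<g(t_1)<q(t_1)\le q(t_2)$, which is absurd.

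Hence $0\le(p-1)g'\le L^{1-p}$ and $g\le L'$. Let $\Psi$ be a primitive of $1/g$ on $I$. Either $I=[0,m]$, or $I=(t_0,m]$ and $g(t_0+)=0$. In the second case $g(t)\le C(t-t_0)$, so $\Psi(t_0+)=-\infty$.

*Step 2: comparison with $\psi$.* On the open set $U=\{x\in\Omega:v(x)\in I\}$, put $w=\Psi(v)$. At any maximum point of $w-\psi/L$ in $U$ we have $|\nabla w|\le1$. By (F4) and Step 1, at such a point
$$-\Delta_pw=H(v)+(p-1)g'(v)\big(|\nabla w|^p-1\big)<L^{1-p}=-\Delta_p(\psi/L).$$
By (F3), the maximum points cannot form a nonempty compact subset of $U$. This excludes the second case, in which $w\to-\infty$ at $\partial U$.

So $I=[0,m]$, and we normalize $\Psi(0)=0$. Then $w-\psi/L$ vanishes on $\partial\Omega$ and cannot have a positive maximum. Therefore $\Psi(v)\le\psi/L\le d$. Lemma 5 gives $|\nabla v|\le g(v)\le L'$. Let $L'\downarrow L$. ∎

## 4. Proofs of Theorems 1 and 2(a)

The weight is now arbitrary.

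**Lemma 9.** *There is $v_*\in C^1(\overline\Omega)$ with*
$$0\le v_*\le\psi,\qquad \|v_*\|\ge\beta,\qquad -\Delta_pv_*\le\omega\chi_{\{v_*\ge\beta\}}.$$
*If $\omega\equiv1$, then also $\|\nabla v_*\|\le\|\nabla\psi\|$.*

*Proof.* For $j\ge3$, choose a compact set $K_j$ with $S(\omega\chi_{K_j})\ge(1-1/j)\beta$ on $K_j$. Let $b_j$ be continuous and nondecreasing, equal to $0$ on $[0,(1-2/j)\beta]$ and to $1$ on $[(1-1/j)\beta,\infty)$.

For the equation $-\Delta_pv=\omega b_j(v)$, the function $S(\omega\chi_{K_j})$ is a subsolution and $\psi$ is a supersolution above it. By (F2) there is a solution $v_j$ between them. By (F1), a subsequence converges in $C^1(\overline\Omega)$ to some $v_*$.

Since $\limsup_j b_j(v_j)\le\chi_{\{v_*\ge\beta\}}$ pointwise, $v_*$ has the three listed properties. The last assertion follows from Proposition 8. ∎

Assume (H1) and (H2). Together they imply
$$k_2\delta^{p-1}\le k_1M^{p-1}.\tag{1}$$
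We construct Lipschitz functions $0\le\underline u\le\overline u\le M$ whose gradients are bounded by $\gamma M$, with $\underline u=0$ on $\partial\Omega$, $\|\underline u\|\ge\delta$, and
$$-\Delta_p\underline u\le k_2\delta^{p-1}\omega\chi_{\{\underline u\ge\delta\}},\qquad -\Delta_p\overline u\ge k_1M^{p-1}\omega.\tag{2}$$
By (H1), (H2) and $f\ge0$, these are a subsolution and a supersolution of (P).

*The constants $(k_1^*,k_2^*,\gamma^*)$.* Take $\underline u=\delta v_*/\beta$ and $\overline u=M\psi/\|\psi\|$. Inequality (1) says that $\delta/\beta\le M/\|\psi\|$. All the properties follow from Lemma 9.

*The constants $(k_1(\Omega'),k_2(B),\gamma(\Omega'))$.* Take $\overline u=M\phi/\|\phi\|$. Let $a$ attain the maximum defining $k_2(B)$, and take $\underline u=k_2^{1/(p-1)}\delta z_a$, extended by zero. Then $\underline u\ge\delta$ on $B_a(x_0)$, and (2) holds in $B$. It holds in $\Omega$ as well: multiply a nonnegative test function by $\min\{z_a/\varepsilon,1\}$ and let $\varepsilon\to0$.

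Comparison in $B$ and (1) give $\underline u\le\overline u$. Integrating the radial equation gives $|\nabla z_a|^{p-1}\le\|\omega\|\rho/N$, and by (F5) this is at most $\|\nabla\phi\|^{p-1}$. With (1), this yields $|\nabla\underline u|\le\gamma M$.

**Proof of Theorem 2(a).** Apply (F2) to this pair. Positivity follows from (F1). ∎

**Proof of Theorem 1.** Put $L=\gamma^*M$. Then $\overline u\le Ld$, so Corollary 7 gives a regular solution between $\underline u$ and $\overline u$. It is positive by (F1).

Let $\rho$ be the inradius of $\Omega$. Then $M=\|\overline u\|\le L\rho$. By (H1) and (F5),
$$H_0\le k_1^*M^{p-1}L^{1-p}=\|\nabla\psi\|^{1-p}\le N/\rho.$$
Hence $\|\nabla u\|\le L+H_0M/(p-1)\le L+NL/(p-1)$. ∎

## 5. Variable weights

### An interior estimate

We use the Ishii–Lions method [10]; see also [13]. The equation is weighted differently at the two points so that the large first-order terms cancel. The cost of doing so is quadratic in the oscillation of the weight.

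**Lemma 10.** *Let $A\ge1$, and let $\sigma\ge0$ be continuous and nondecreasing with $\int_0^1\sigma^2\,dr/r<\infty$. Let $w\in C^1(\overline{B_1})$ satisfy $0\le w\le A$ and $-\Delta_pw=F\in C(B_1)$. Suppose there is a function $J\ge0$ on $B_1$ such that*
$$\big|F-|\nabla w|^{p-1}J\big|\le A(1+|\nabla w|^p),\tag{3}$$
*and such that $J(x)\le(1+\sigma(|x-y|))J(y)$ whenever*
$$w(x)\ge w(y)\quad\text{and}\quad|\nabla w(x)|\le\Big(1+\frac{w(x)-w(y)}A\Big)|\nabla w(y)|.\tag{4}$$
*Then $|\nabla w(0)|$ is bounded by a constant depending only on $N,p,A,\sigma$.*

*Proof.* For a constant $\Lambda>0$ to be chosen, define on $[0,1]$
$$P(\varrho)=\int_0^\varrho\exp\Big(-\Lambda\int_0^a\Big(1+\frac{\sigma(r)^2}r\Big)dr\Big)da,\qquad \varphi=\frac1\Lambda\log\Big(1+(e^{\Lambda A}-1)\frac P{P(1)}\Big).$$
Then $\varphi\in C^1[0,1]\cap C^2(0,1]$, $\varphi'>0$, $\varphi(0)=0$, $\varphi(1)=A$, and
$$-\varphi''=\Lambda\Big[\varphi'^2+\varphi'\Big(1+\frac{\sigma(\varrho)^2}\varrho\Big)\Big].\tag{5}$$
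In particular $\varphi$ is concave, so $\varphi(\varrho)\ge A\varrho$. Put
$$Q=\max\{4,1/\varphi'(1)\},\qquad \eta(x)=1-|x|^2,\qquad \varrho(x,y)=\frac{Q|x-y|}{\eta(x)}.$$
If $|x|<1$ and $\varrho\le1$, then $|y|<1$. We claim that, for large $\Lambda$,
$$w(x)-w(y)\le\varphi(\varrho(x,y))$$
for all such pairs. Taking $x=0$ then gives $|\nabla w(0)|\le Q\varphi'(0)$, as required.

Suppose the claim is false. Since $w$ is uniformly continuous and $\varphi(1)=A$, the function $w(x)-w(y)-\varphi(\varrho)$ attains a positive maximum at a pair with $|x|<1$ and $0<\varrho<1$. Below, $C$ depends only on $N,p,A,\sigma(1)$, and not on $\Lambda$ or $Q$.

*First-order terms.* Put $e=(x-y)/|x-y|$ and $\ell=Q/\eta(x)$. Then
$$\zeta:=\nabla w(y)=\ell\varphi'e,\qquad \xi:=\nabla w(x)=\ell\varphi'\Big(e+\frac{2\varrho}Qx\Big).$$
Hence
$$|\zeta|\ge1,\qquad \Big|\frac{|\xi|}{|\zeta|}-1\Big|\le\frac\varrho2,\qquad\Big|\frac\xi{|\xi|}-e\Big|\le\varrho.$$
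Since $w(x)-w(y)>\varphi(\varrho)\ge A\varrho$, condition (4) holds. As $|x-y|\le\varrho$, we get $J(x)\le(1+\sigma(\varrho))J(y)$.

Choose $\theta=(1+\sigma(\varrho))|\xi|/|\zeta|$. Then
$$\tfrac12\le\theta\le C,\qquad |\sqrt\theta-1|\le C(\varrho+\sigma(\varrho)),\qquad \theta|\zeta|J(y)\ge|\xi|J(x).$$
By (3),
$$\theta|\zeta|^{2-p}F(y)-|\xi|^{2-p}F(x)\ge-C\ell^2\varphi'^2.\tag{6}$$

*Second-order terms.* Complete $e_1=e$ to an orthonormal basis $(e_i)$. Let $O$ be a rotation with $Oe=\xi/|\xi|$ and operator norm $|O-I|\le\varrho$. Take
$$V_1=(Oe_1,-\sqrt\theta\,e_1),\qquad V_i=(Oe_i,\sqrt\theta\,e_i)\quad(i\ge2).$$
For each of these vectors $V=(a,b)$, the component $(a-b)^\perp$ orthogonal to $e$ has length at most $C(\varrho+\sigma(\varrho))$. Since $|D(1/\eta)|\le2\eta^{-2}$ and $|D^2(1/\eta)|\le10\eta^{-3}$, the product rule gives
$$D^2\varrho[V]\le\frac{\ell^2}\varrho|(a-b)^\perp|^2+C\frac Q{\eta^2}\le C\ell^2\Big(1+\frac{\sigma(\varrho)^2}\varrho\Big).$$
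Also $D\varrho\cdot V_1=|\nabla_x\varrho|+\sqrt\theta\,\ell\ge\ell$.

For $\Phi=\varphi(\varrho)$ we have $D^2\Phi[V]=\varphi''(D\varrho\cdot V)^2+\varphi'D^2\varrho[V]$, with $\varphi''<0$. So Lemma 4 and (6) give
$$-C\varphi'^2\le(p-1)\varphi''+C\varphi'\Big(1+\frac{\sigma(\varrho)^2}\varrho\Big).$$
This contradicts (5) if $\Lambda>C/(p-1)$. ∎

### Proof of Theorem 2(b)

The first two steps apply to both (b) and (c). Let $Z$ be the zero set of $\omega$.

*Truncation.* For $R\in\mathbb N$, put
$$f_R=\min\{f,\ k_1M^{p-1}+Rs^{p-1}\},\qquad h_R=\min\{h,R\}.$$
Then $f_R$ satisfies (H1)–(H3). The pair $(f_R,h_R)$ satisfies (G) with constants independent of $R$.

Section 4 gives regular solutions $u_R$ of the problem with $f_R$, lying between fixed functions $\underline u$ and $\overline u$. Since $\overline u=0$ on $\partial\Omega$, we have $u_R\le Ld$ with $L=\gamma M$. Let $K\subset\Omega$ be a closed ball on which $\underline u\ge\delta/2$. Comparison in $\Omega\setminus K$ gives $u_R\ge\delta S\chi_K/(2\|S\chi_K\|)$. Hence
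$$cd\le u_R\le Ld\tag{7}$$
with $c>0$ independent of $R$.

*Rescaling.* Fix $x_0\in\Omega\setminus Z$ and put $r_0=\frac12\operatorname{dist}(x_0,\partial\Omega\cup Z)$. Let $m>0$ be the minimum of $\omega$ on $\overline{B_{r_0}(x_0)}$. On $\overline{B_1}$ define
$$v(x)=\frac{u_R(x_0+r_0x)}{r_0},\qquad w=\frac{v^{\kappa+2}}{\kappa+2},\qquad J(x)=r_0\,\omega(x_0+r_0x)\,h_R(r_0v,|\nabla v|).$$
By (7), $c\le v\le\Gamma:=L(1+d(x_0)/r_0)$. By (F4) and (G), inequality (3) holds for some $A\ge\max\{1,\Gamma^{\kappa+2}\}$. This $A$ is independent of $R$, and depends on $x_0$ only through an upper bound for $\Gamma$.

If $w(x)\ge w(y)$, then
$$1+\frac{w(x)-w(y)}A\le1+\frac{v(x)-v(y)}\Gamma\le\frac{v(x)}{v(y)}.$$
So (4) implies $v(x)^\kappa|\nabla v(x)|\le v(y)^\kappa|\nabla v(y)|$. By (G),
$$J(x)\le\big(1+m^{-1}\sigma(|x-y|\operatorname{diam}\Omega)\big)J(y),$$
where $\sigma$ is the modulus of $\omega$. Lemma 10 now bounds $|\nabla u_R(x_0)|$ independently of $R$. The bound depends on $x_0$ only through upper bounds for $\Gamma$ and $1/m$.

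*Conclusion.* In case (b), $\Gamma=3L$ and $m\ge\min\omega>0$. So $\|\nabla u_R\|$ is bounded independently of $R$. On any bounded rectangle $[0,M]\times[0,s_1]$ we have $f_R=f$ for large $R$. Hence $u_R$ solves (P) for large $R$. ∎

### Proof of Theorem 2(c)

Now the gradient bound is locally uniform in $\Omega\setminus Z$. By (F1), a subsequence of $u_R$ converges in $C^1_{\rm loc}(\Omega\setminus Z)$ to a function $u$. This function lies between $\underline u$ and $\overline u$ and satisfies (7).

Testing with $\overline u-u_R\ge0$ gives $\|\nabla u_R\|_{L^p}\le\|\nabla\overline u\|_{L^p}$. Thus $u\in W_0^{1,p}(\Omega)$, and $\mu=-\Delta_pu$ is a nonnegative Radon measure equal to $\omega f(u,|\nabla u|)\,dx$ off $Z$. It remains to show that $\mu$ has no atom at a point of $Z\cap\Omega$, which we take to be $0$.

If $p\le N$, this holds because $\mu\in W^{-1,p'}$ and points have zero $p$-capacity. Here $p'=p/(p-1)$.

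Let $p>N$ and $\alpha=(p-N)/(p-1)\in(0,1)$. By Morrey's inequality, $u_R\to u$ uniformly. We use a standard compactness property. A locally bounded sequence with $-\Delta_pv_j\ge0$ has a locally uniformly convergent subsequence, by the Caccioppoli and Morrey inequalities. Testing with a cutoff times $v_j-v$, where $v$ is the limit, shows that the gradients converge in $L^p_{\rm loc}$. Hence $-\Delta_pv_j\to-\Delta_pv$ weakly.

*Step 1: the quantity $m(r):=\max_{|x|\le r}|u(x)-u(0)|$ is $O(r^\alpha)$.* Otherwise, for a fixed small $\bar r$, there are $r_j\to0$ such that $m(r_j)/r_j^\alpha\to\infty$ and $r_j$ maximizes $m(r)/r^\alpha$ on $[r_j,\bar r]$.

The functions $(u(r_jx)-u(0))/m(r_j)$ are bounded in absolute value by $\max\{1,|x|^\alpha\}$ for $|x|\le\bar r/r_j$. Their measures are $(r_j^\alpha/m(r_j))^{p-1}\mu(r_j\,\cdot)$, which tend to zero. A subsequence therefore converges to a nonconstant entire $p$-harmonic function of sublinear growth. This contradicts the interior gradient estimate for $p$-harmonic functions.

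*Step 2: an atom forces a cusp.* By Step 1, $\lambda=\limsup_{x\to0}(u(x)-u(0))/|x|^\alpha$ is finite. Choose $x_j\to0$ realizing it, and put $r_j=|x_j|$. A subsequence of $(u(r_jx)-u(0))/r_j^\alpha$ converges to a function $v$ with $-\Delta_pv=\mu(\{0\})\delta_0$.

We have $v\le\lambda|x|^\alpha$, with equality at a point of the unit sphere. Both functions are $p$-harmonic in $\mathbb R^N\setminus\{0\}$, and the second is either zero or has nonvanishing gradient. The strong maximum principle gives $v=\lambda|x|^\alpha$. So $\mu(\{0\})>0$ implies $\lambda<0$.

*Step 3: there is no cusp.* Suppose $\lambda<0$. For each small $r$, and then all large $R$ in our subsequence, $\max_{\partial B_r}u_R<u_R(0)-r$.

Let $\varphi=-r(|x|/r)^{p'}$. The maximum points of $u_R-\varphi$ form a nonempty compact subset of $B_r$. At these points $|\nabla u_R|\le p'$, so
$$-\Delta_pu_R\le\|\omega\|\max_{[0,M]\times[0,p']}f.$$
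But $-\Delta_p\varphi=N(p')^{p-1}/r$. For small $r$ this contradicts (F3). Hence $\mu(\{0\})=0$. ∎

## 6. Proof of Theorem 3

### (i) The constants $k_1^*$ and $k_2^*$

If $k_1>k_1^*$, take $f\equiv k_1M^{p-1}$ and $\delta$ small. Then (H1)–(H3) hold, but the only solution has norm $(k_1/k_1^*)^{1/(p-1)}M>M$.

If $k_2<k_2^*$, choose $\vartheta$ with $k_2^{1/(p-1)}\beta<\vartheta<1$. Let $f=f(t)$ be smooth and nondecreasing, equal to $0$ for $t\le\vartheta\delta$ and to $k_2\delta^{p-1}$ for $t\ge\delta$. Then (H1)–(H3) hold for large $M$.

Suppose $u$ is a positive solution. The set $K=\{u\ge\vartheta\delta\}$ is compact. It is nonempty, since otherwise $u=S0=0$. By comparison, $u\le k_2^{1/(p-1)}\delta\,S(\omega\chi_K)$. Taking minima over $K$ gives $\vartheta\le k_2^{1/(p-1)}\beta$, a contradiction.

### (ii) The constant $\gamma^*$

Let $\omega\equiv1$ and $0<\gamma<\gamma^*$. Put
$$f(s)=k_1^*M^{p-1}+T(s-\gamma M)_+^{p+1}.$$
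This satisfies (H1), and (H2) for small $\delta$. We show that there is no regular solution if $T$ is large. Any such solution satisfies $u\ge\overline u=M\psi/\|\psi\|$.

Let $\ell=\sup\overline u/d$. Comparison on $\Omega\cap(\Omega-z)$ gives $\overline u(x+z)\le\overline u(x)+\ell|z|$. Hence $\ell\ge\|\nabla\overline u\|=\gamma^*M$. So we can choose $L>\gamma M$, a point $x_0$ with $d_0=d(x_0)$, and $\varepsilon\in(0,d_0)$ such that
$$\overline u>Ld_0+2\varepsilon\sqrt{d_0}\quad\text{on }\overline{B_\varepsilon(x_0)}.$$

As in [7], we use a bounded barrier with infinite slope. On the annulus $\varepsilon\le r=|x-x_0|\le d_0$, put
$$q(r)=L+\varepsilon(d_0-r)^{-1/2},\qquad \varphi(x)=\int_r^{d_0}q.$$
Since $q'\le q^3/(2\varepsilon^2)$ and $q\ge L$, in the open annulus
$$-\Delta_p\varphi=(p-1)q^{p-2}q'+\frac{N-1}rq^{p-1}\le Cq^{p+1},$$
with $C$ independent of $T$. Also $f(q)\ge T(1-\gamma M/L)^{p+1}q^{p+1}$. So $-\Delta_p\varphi<f(|\nabla\varphi|)$ if $T$ is large.

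The maximum of $\varphi-u$ over the closed annulus is nonnegative, because the outer sphere touches $\partial\Omega$. It is not attained on the inner sphere, where $\varphi<\overline u\le u$. It is not attained on the outer sphere, because $\varphi$ has infinite inward slope there and $u$ is Lipschitz. An interior maximum contradicts (F3).

### (iii) A weight with one zero

Let $N\ge10^8$, $r=|x|$ and $s_0=1/(4\sqrt N)$. Define
$$u_0=\frac{1-r^2}N\big(3+\sin(\sqrt Nx_1)\big),\qquad u_1=x_1(r^{-1/3}-1)+\tfrac23(1-r^{2/3}).$$
Both functions are continuous on $\overline{B_1}$ and vanish on $\partial B_1$. Direct computation gives $\partial_1u_0(0)=4s_0$ and
$$-\Delta u_0=6+(3-r^2)\sin(\sqrt Nx_1)+\frac{4x_1}{\sqrt N}\cos(\sqrt Nx_1)\in[2,10].$$
For $x\neq0$, it gives $\partial_1u_1\ge\frac29r^{-1/3}-1$ and
$$-\Delta u_1=r^{-4/3}\Big[\tfrac13\big(N-\tfrac13\big)\frac{x_1}r+\tfrac49\big(N-\tfrac43\big)\Big]\in(0,Nr^{-4/3}].$$
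Also $|\nabla u_0|\le8/N+0.19/\sqrt N<s_0$ for $r\ge0.9$.

Choose $r_1\in(0,1/2)$ with $\partial_1u_0\ge3s_0$ on $B_{r_1}$. For small $\varepsilon>0$, the function $U=u_0+\varepsilon u_1$ satisfies:

- $|\nabla U|\ge2s_0+\frac29\varepsilon r^{-1/3}$ for $0<r<r_1$;
- $2\le-\Delta U\le11$ for $r\ge r_1$;
- $|\nabla U|\le s_0$ for $r\ge0.9$.

Define
$$f(s)=1+T(s-s_0)_+^7,\qquad \omega=\frac{-\Delta U}{f(|\nabla U|)}\ \ (x\ne0),\qquad\omega(0)=0.$$
Then $f$ satisfies (G), and $\omega>0$ off the origin. For large $T$ we have $\omega\le11$.

Near $0$, $|\nabla U|$ is comparable to $r^{-1/3}$, while $D^2U=O(r^{-4/3})$ and $D^3U=O(r^{-7/3})$. Hence $\omega=O(r)$ and $\nabla\omega=O(1)$, so $\omega$ is Lipschitz.

*The hypotheses of [6].* With $\Omega'=\Omega$ we have $\phi=\|\omega\|(1-r^2)/(2N)$ and $\gamma(\Omega)=2$. Take $M=\|\phi\|\le11/(2N)$, so that $k_1(\Omega)M=1$.

Let $B$ be a ball of radius $\rho=1/20$ in the shell $0.9<r<1$, where $2\le\omega\le11$. Then $\|\nabla z_\rho\|\le11\rho/N$ and $\rho^2/N\le\|z_\rho\|\le\rho\|\nabla z_\rho\|$. Therefore
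$$\gamma(\Omega)<20\le\tilde\gamma(B)\le220,\qquad \tilde\gamma(B)M\le1210/N\le s_0.$$
So $f=1$ on the rectangle. Thus (H1) holds, and (H2) holds for small $\delta$.

*Nonexistence.* Suppose $u$ is a regular solution. Then $u\in C^2(B_1)$ by Schauder theory. The difference $z=U-u$ is continuous on $\overline{B_1}$ and vanishes on $\partial B_1$. In $B_1\setminus\{0\}$ it solves an equation $-\Delta z=\mathbf b\cdot\nabla z$ with $\mathbf b$ locally bounded. As $t\downarrow0$,
$$z(te_1)-z(0)=\tfrac13\varepsilon t^{2/3}+O(t),\qquad z(-te_1)-z(0)=-\tfrac53\varepsilon t^{2/3}+O(t).$$
So $z$ is nonconstant and has no extremum at $0$. It therefore attains a nonzero global extremum in the connected open set $B_1\setminus\{0\}$. This contradicts the strong maximum principle. ∎

The function $u_0$ also justifies the remark on $\mathcal K$ in the introduction. For $p=2$ in the unit ball, $\|\nabla S1\|=1/N$, whereas $\mathcal K\ge\|\nabla u_0\|/10\ge1/(10\sqrt N)$.
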